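\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newtheorem{thm}{Theorem}
\newtheorem{cla}[thm]{Claim}
\DeclareMathOperator{\E}{\mathrm E}

\title{A short proof of the Quinn--Frankl--Kupavskii theorem\\ on families with no $s$ pairwise disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a family of subsets of $[n]$ be if it has no $s$ pairwise disjoint members? For $n\equiv -2\pmod s$ the answer was found by Quinn for $s=3$ and by Frankl and Kupavskii for $s\ge 4$. The hardest cases were $s=3$ and $s=4$, whose published proofs use two different weighted configurations of sets, each with its own discharging procedure. We give one short, self-contained proof for all $s\ge 3$. It is based on dealing the elements at random into $s$ hands and stopping each hand as soon as it belongs to the family.
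\end{abstract}

\section{Introduction}
Write $[n]:=\{1,\ldots,n\}$, and let $2^{[n]}$ and $\binom{[n]}{j}$ be the collections of all subsets and of all $j$-element subsets of $[n]$. The \textit{matching number} $\nu(\ff)$ of a family $\ff\subset 2^{[n]}$ is the largest number of pairwise disjoint sets in $\ff$. Erd\H os asked for the value of
$$e(n,s):=\max\big\{|\ff|:\ff\subset 2^{[n]},\ \nu(\ff)<s\big\}.$$
The answer depends on the residue of $n$ modulo $s$, and two residues were settled in 1968.

\vskip0.3cm
\noindent{\bf Kleitman's Theorem} (\cite{Kl}) For all integers $s\ge 2$ and $m\ge 1$,
$$e(sm-1,s)=\sum_{t\ge m}\binom{sm-1}{t}\qquad\text{and}\qquad e(sm,s)=2e(sm-1,s).$$
\vskip0.1cm

The residue $-2$ took much longer. Quinn \cite{Q} resolved the case $s=3$ in his thesis. Frankl and Kupavskii \cite{FK1} resolved the case $s\ge 5$, as well as half of the case $s=4$. In a second paper \cite{FK2} they completed the case $s=4$ and found a shorter proof for $s=3$. Together these results read as follows.

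\begin{thm}[\cite{Q,FK1,FK2}]\label{thm1}
Let $s\ge 3$ and $m\ge 1$ be integers, and let $n=sm+s-2$. Then
\begin{equation}\label{eqmain}
e(n,s)=\binom{n-1}{m-1}+\sum_{t=m+1}^n\binom nt.
\end{equation}
\end{thm}

For the lower bound, take all sets with more than $m$ elements and all $m$-sets containing $1$. Among $s$ pairwise disjoint members at most one would have size $m$, so their union would have at least $s(m+1)-1>n$ elements.

For the other residues we refer to Chi, Kupavskii, Sokolov and Wang \cite{CKSW}, who recently determined $e(n,s)$ whenever $s$ is large in terms of $n/s$. That result does not cover $s=3,4$.

The purpose of this note is to give a simple proof of the upper bound in Theorem~\ref{thm1}, and in particular of its cases $s=3,4$, which form the main theorem of \cite{FK2}. The proof in \cite{FK2} builds a weighted system of sets on a circle for each of these two values, moves charge within it in several rounds, and treats $m=1$ and $m=2$ separately. We replace all of this by three short estimates for a single random experiment. The same argument covers $s\ge5$, and it assumes none of the results quoted above.

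Two of the estimates refine known arguments. Claim~\ref{cla2} is an application of Katona's circle method \cite{Ka}. The use of $s$ consecutive arcs there, and of the fact that neighbouring $s$-tuples of arcs differ in only one arc, comes from \cite[Section~3]{FK1}. Claim~\ref{cla3} generalizes Kleitman's device of enlarging disjoint $m$-sets by the elements they leave uncovered (see \cite{Kl} and \cite[Section~2.1]{FK1}). Chains below the $m$-sets already appear in \cite{FK2}, and averaging over chains goes back to Lubell \cite{L}. We also mention that Frankl \cite{F} derived Kleitman's Theorem from an inequality for Lubell-type sums.

What we add is a stopping rule: each of the $s$ random sets stops growing as soon as it belongs to the family. A small member then leaves more elements uncovered, and Kleitman's device turns these into missing sets. In this way all members of size at most $m$ are paid for together. In \cite{FK1} the members of size less than $m$ are paid for separately, and for small $s$ that costs too many missing $(m+1)$-sets.

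\section{Preliminaries}
From now on $s\ge 3$, $m\ge 1$, $n=sm+s-2$, and $\ff\subset 2^{[n]}$ satisfies $\nu(\ff)<s$.

Replacing a member of $\ff$ by a superset that is not in $\ff$ preserves $|\ff|$ and does not increase $\nu(\ff)$. Doing this for as long as possible, we may assume that $\ff$ is an \textit{up-set}, that is, closed under taking supersets. Then $\emptyset\notin\ff$, since otherwise $\ff$ would contain all $n\ge s$ singletons.

Let $f_j:=\big|\ff\cap\binom{[n]}j\big|$, and let $y_j:=\binom nj-f_j$ be the number of missing $j$-sets. To prove Theorem~\ref{thm1}, it is enough to show that
\begin{equation}\label{eqgoal}
\sum_{j=1}^{m}f_j-\binom{n-1}{m-1}\le y_{m+1}+y_{m+2}.
\end{equation}

Put $N:=\binom n{m+1}$. We need the following two bounds:
\begin{equation}\label{eqbin}
\binom nm\le \frac{2N}{2s-3},\qquad\qquad \sum_{j=1}^{m-1}\binom nj\le\frac{N}{(s-1)(s-2)}.
\end{equation}
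Both come from $n-m+1=(s-1)(m+1)$. For the first, $N/\binom nm=s-1-\frac1{m+1}\ge s-\frac32$. For the second, $N/\binom n{m-1}=(s-1)\frac{n-m}m\ge (s-1)^2$, and $\binom nj/\binom n{j-1}=\frac{n-j+1}j\ge s-1$ for $1\le j\le m$. Hence the sum is at most $N\sum_{i\ge 2}(s-1)^{-i}=\frac N{(s-1)(s-2)}$.

\section{Proof of Theorem \ref{thm1}}
Draw elements of $[n]$ one at a time, uniformly at random and without replacement. Put them into a set $H_1$, and stop as soon as $H_1\in\ff$ or $|H_1|=m$. Then form $H_2,\ldots,H_s$ in turn by the same rule. This is possible because $sm\le n$. We call the sets $H_i$ \textit{hands} and write $R$ for the set of elements that were not dealt. Put
$$k:=\big|\{i: H_i\in\ff\}\big|,\qquad\qquad \ell:=\big|\{i:|H_i|<m\}\big|.$$
The hands are nonempty and pairwise disjoint, and a hand outside $\ff$ has exactly $m$ elements. Therefore
\begin{equation}\label{eqkl}
0\le \ell\le k\le s-1\qquad\text{and}\qquad |R|\ge s-2+\ell.
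\end{equation}

An \textit{outcome} records each hand as a sequence, in the order in which it was dealt. The probability of an outcome is $|R|!/n!$. The stopping rule looks only at the current hand, so permuting the hands of an outcome gives another outcome with the same probability. Thus \textit{the distribution is symmetric in the $s$ hands}.

We may also deal by reading the entries of a uniformly random permutation $\sigma(1),\ldots,\sigma(n)$ of $[n]$, in either of two ways.
\begin{itemize}
\item[(A)] Read each $H_i$ from the positions $(i-1)m+1,\ldots,im$ in this order, skipping the rest of this block once the hand is complete.
\item[(B)] Read $H_1$ from the positions $1,2,\ldots$, and then read $H_2,\ldots,H_s$, one after another and without gaps, from the positions $n,n-1,\ldots$.
\end{itemize}
In both cases a given outcome occurs exactly when $n-|R|$ specified positions hold specified elements. So it again has probability $|R|!/n!$, and, conditionally on it, the unread positions hold the elements of $R$ in uniformly random order.

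We now estimate each part of \eqref{eqgoal} in terms of $k$ and $\ell$, and then compare the estimates.

\vskip0.3cm
\textbf{Stage 1. Members with fewer than $\mathbf m$ elements.}\\
Let $1\le j<m$. If $\{\sigma(1),\ldots,\sigma(j)\}\in\ff$, then $|H_1|<m$. By symmetry, $f_j/\binom nj\le\Pr\big[|H_1|<m\big]=\frac1s\E[\ell]$. Summing over $j$ and using \eqref{eqbin}, we get
\begin{equation}\label{eq1}
s\sum_{j=1}^{m-1}f_j\le \frac{N}{(s-1)(s-2)}\E[\ell].
\end{equation}

\vskip0.2cm
\textbf{Stage 2. Members with exactly $\mathbf m$ elements.}\\
Put $\psi(0)=\psi(1):=0$ and $\psi(x):=2x+s-4$ for integers $x\ge2$.

\begin{cla}\label{cla2} We have
\begin{equation}\label{eq2}
s\bigg(f_m-\binom{n-1}{m-1}\bigg)\le \frac N{2s-3}\E[\psi(k)].
\end{equation}
\end{cla}

\begin{proof}
Deal as in (A). As $\ff$ is an up-set, $H_i\in\ff$ if and only if the $m$ entries of the $i$-th block form a member of $\ff$. So $k$ is distributed as the number of members of $\ff$ in a uniformly random $s$-tuple of pairwise disjoint $m$-sets.

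Now place the elements of $[n]$ on the cycle $\mathbb Z_n$ in uniformly random order. Let $A_i$ be the arc of $m$ elements starting at position $i$, and let $q$ be the number of $i\in\mathbb Z_n$ with $A_i\in \ff$. Let $k_i$ count the members of $\ff$ among the pairwise disjoint arcs $A_i,A_{i+m},\ldots,A_{i+(s-1)m}$. Then each $k_i$ is distributed as $k$, and $\sum_ik_i=sq$. We show that, for every order,
\begin{equation}\label{eqcircle}
\sum_{i\in\mathbb Z_n}\psi(k_i)\ge 2s(q-m).
\end{equation}
This is trivial for $q\le m$. If $q\ge m+1$, then $\sum_i(k_i-1)=sq-n\ge 2$. It follows that $k_i\ge2$ for at least two indices $i$: if there were only one, it would satisfy $k_i\ge3$, and then also $k_{i+m}\ge k_i-1\ge2$. The difference $\psi(x)-2(x-1)$ is nonnegative for $x=0,1$ and equals $s-2$ for $x\ge 2$. Hence $\sum_i\psi(k_i)\ge 2(sq-n)+2(s-2)=2s(q-m)$, as required.

Since $\E[q]=nf_m/\binom nm$, taking expectations in \eqref{eqcircle} gives $\E[\psi(k)]\ge 2s\big(f_m/\binom nm-\frac mn\big)$. Multiply by $\frac12\binom nm$ and apply \eqref{eqbin}.
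\end{proof}

\textbf{Stage 3. Missing sets with $\mathbf{m+1}$ or $\mathbf{m+2}$ elements.}

\begin{cla}\label{cla3}
For $j=1,2$ we have $\ s\,y_{m+j}\ge\binom n{m+j}\Pr\big[|R|\ge j(s-k)\big]$.
\end{cla}

\begin{proof}
If $H_i\notin\ff$ and $|R|\ge j$, let $p_i$ be the proportion of the $j$-subsets $J\subset R$ for which $H_i\cup J\notin\ff$. Otherwise let $p_i:=0$.

Fix an outcome with $|R|\ge j(s-k)$. Choose pairwise disjoint $j$-sets $J_i\subset R$ uniformly at random, one for each of the $s-k$ hands $H_i\notin\ff$. The sets $H_i\cup J_i$ and the $k$ hands in $\ff$ are $s$ pairwise disjoint nonempty sets, so at least one $H_i\cup J_i$ is missing from $\ff$. The expected number of missing ones is $\sum_i p_i$, and so $\sum_ip_i\ge1$ for this outcome. By symmetry,
$$\Pr\big[|R|\ge j(s-k)\big]\le \E[p_1+\cdots+p_s]=s\E[p_1].$$

Now deal as in (B), and let $M:=\{\sigma(1),\ldots,\sigma(m+j)\}$. Condition on an outcome with $H_1\notin\ff$ and $|R|\ge j$. The unread positions are $m+1,\ldots,m+|R|$, so $M$ is the union of $H_1$ and a uniformly random $j$-subset of $R$. Hence $M\notin\ff$ with conditional probability $p_1$. On all other outcomes $p_1=0$. Since $M$ is a uniformly random $(m+j)$-set, we conclude that $\E[p_1]\le\Pr[M\notin\ff]=y_{m+j}/\binom n{m+j}$.
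\end{proof}

By \eqref{eqkl}, the inequality $k+\ell\ge2$ implies $|R|\ge s-k$, and $2k+\ell\ge s+2$ implies $|R|\ge2(s-k)$. Thus Claim~\ref{cla3} gives
\begin{equation}\label{eq3}
s(y_{m+1}+y_{m+2})\ge N\big(\Pr[k+\ell\ge2]+\Pr[2k+\ell\ge s+2]\big).
\end{equation}
Here we used that $\binom n{m+2}\ge N$ for $n\ge 2m+3$. The only case with $n<2m+3$ is $s=3$, $m=1$. There $\ell=0$ and $k\le 2$, so the second probability is zero and \eqref{eq3} still holds.

\vskip0.3cm
\textbf{Stage 4. Comparing the estimates.}\\
Write $I[\,\cdot\,]$ for the indicator of a condition. By \eqref{eq1}, \eqref{eq2} and \eqref{eq3}, the inequality \eqref{eqgoal} follows on taking expectations, once we check that
\begin{equation}\label{eq4}
\frac{\ell}{(s-1)(s-2)}+\frac{\psi(k)}{2s-3}\le I[k+\ell\ge2]+I[2k+\ell\ge s+2]
\end{equation}
for all integers $0\le\ell\le k\le s-1$. If $k+\ell\le1$, then $\ell=\psi(k)=0$ and the left side vanishes. So let $k+\ell\ge2$.

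For $s=3$ the possible pairs $(k,\ell)$ are $(1,1)$, $(2,0)$, $(2,1)$, $(2,2)$. The left side of \eqref{eq4} equals $\frac12,\,1,\,\frac32,\,2$, respectively, and the right side equals $1,\,1,\,2,\,2$.

For $s\ge4$ we have $(s-1)(s-2)\ge 2s-3$, so the left side is at most $\frac{2k+\ell+s-4}{2s-3}$. This is at most $1$ when $2k+\ell\le s+1$, and it is always less than $2$ because $2k+\ell\le 3s-3$.

This proves \eqref{eq4}, and with it Theorem~\ref{thm1}.\hfill$\square$

\end{document}
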